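\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Span}{span}

\title[Row replacement and $p$-adic eigenvalues]{Row Replacement: A Short Proof of Eigenvalue Universality for $p$-adic Random Matrices}
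\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Shen's theorem that random matrices over
$\Z_p$ with independent $\epsilon$-balanced entries have the same limiting
eigenvalue correlations as Haar random matrices, in all finite extensions of
$\Q_p$. The proof uses no cokernel universality theorem, no surjection
moments, and no reconstruction of a law from moments or resultants.

We replace the rows of the matrix by Haar rows one at a time. A cofactor
identity and the Cauchy--Schwarz inequality show that this changes the law of
the characteristic polynomial, modulo $p^k$ and any fixed monic polynomial, by
an exponentially small amount. The uniform integrability needed for
expectations follows from linear algebra over a finite field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

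Ellenberg, Jain and Venkatesh \cite{EJV} proposed eigenvalues of Haar random
matrices over $\Z_p$ as a model for zeros of $p$-adic $L$-functions. Shen and
Van Peski \cite{SVP} found the limiting correlation functions of these
eigenvalues, and Shen \cite{Shen} proved that the limits are universal. The aim
of this paper is to derive that universality theorem by comparing the two
ensembles directly.

\subsection{The universality theorem}

Fix a prime $p$, a number $\epsilon>0$, and an algebraic closure
$\overline{\Q}_p$ with absolute value $\|\cdot\|$.

\begin{defi}
A random element of $\Z_p$ or of $\Z/p^k\Z$ is \emph{$\epsilon$-balanced} if
each residue class modulo $p$ has probability at most $1-\epsilon$. A random
matrix is \emph{$\epsilon$-balanced} if its entries are independent and
$\epsilon$-balanced. The entries may have different laws.
\end{defi}

Let $K_1,\ldots,K_m\subseteq\overline{\Q}_p$ be finite extensions of $\Q_p$,
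with rings of integers $\OO_{K_i}$, and put
\[
\OO_{K_i}^{\new}:=\{x\in\OO_{K_i}:\Q_p(x)=K_i\},\qquad
\Omega:=\OO_{K_1}^{\new}\times\cdots\times\OO_{K_m}^{\new}.
\]
For $U\subseteq\Omega$ and monic $P\in\Z_p[t]$, let $Z_U(P)$ count the points
of $U$ whose coordinates are roots of $P$, no two of them equal or conjugate
over $\Q_p$. We write $P_M(t):=\det(tI-M)$. Throughout, $H_n\in\Mat_n(\Z_p)$ has
the additive Haar distribution, and $\dTV$ is the total variation distance
between the laws of two random variables.

\begin{thm}[Shen {\cite[Theorem 1.2]{Shen}}]\label{thm:main}
Let $U$ be open and closed in $\Omega$. For each $n\ge1$, let
$A_n\in\Mat_n(\Z_p)$ be $\epsilon$-balanced. Then
\[
\lim_{n\to\infty}\E[Z_U(P_{A_n})]
=\int_U\rho^{(\infty)}_{K_1,\ldots,K_m}(x_1,\ldots,x_m)\,dx_1\cdots dx_m,
\]
where $\rho^{(\infty)}_{K_1,\ldots,K_m}$ is the limiting correlation function
of the Haar ensemble and $dx_i$ is the Haar probability measure on $\OO_{K_i}$.
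\end{thm}

The proof in \cite{Shen} has three substantial parts. The first is the
universality theorem of Cheong and Yu \cite{CY} for cokernels of polynomials in
$A_n$. It rests on the surjection moment estimates of Wood \cite{Wood} and on
the solution of the moment problem for random modules by Sawin and Wood
\cite{SW}. The second is the resultant distribution method, which recovers the
law of a random polynomial from valuations of resultants. The third is a further
surjection moment estimate, for modules whose size grows with $n$, which gives
uniform integrability. Shen's later extension to sparse matrices
\cite{ShenSparse} follows the same plan with sharper Fourier estimates.

None of these three parts is needed here. Apart from textbook facts, we quote
only the Haar limit theorem of \cite{SVP}, which defines the right-hand side of
Theorem~\ref{thm:main}.

\subsection{Idea of the proof}

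The main step compares the characteristic polynomials themselves.

\begin{thm}[Universality of the characteristic polynomial]\label{thm:compare}
Let $k\ge1$, and let $g\in\Z_p[t]$ be monic of degree $d\ge1$. There are
$C,c>0$, depending only on $p,k,d,\epsilon$, such that every
$\epsilon$-balanced $A_n\in\Mat_n(\Z_p)$ satisfies
\[
\dTV\bigl(P_{A_n}\bmod(p^k,g),\ P_{H_n}\bmod(p^k,g)\bigr)\le Ce^{-cn}.
\]
\end{thm}

Work modulo $p^k$. A linear form in $P_M\bmod g$ is an affine function of the
$j$th row of $M$, with a coefficient vector $y$ determined by the other rows. If
$y=0$, the law of the $j$th row is irrelevant. If $y$ has many nonzero
coordinates, the corresponding Fourier coefficient is tiny for every balanced
row. So the row can be replaced by a Haar row unless $y$ is sparse and nonzero.
The key observation is that $y$ always satisfies a relation of bounded degree,
\[
g(M)y\in\Span\{e_j,Me_j,\ldots,M^{d-1}e_j\}.
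\]
For a given $y\ne0$ such a relation is exponentially unlikely, and a union
bound over sparse vectors finishes the proof.

To deduce Theorem~\ref{thm:main}, we take for $g$ a large power of $t^q-t$,
where $\F_q$ contains the residue fields of all the $K_i$. With high probability
$P_{A_n}\bmod(p^k,g)$ then determines $Z_U(P_{A_n})$. It remains to bound the
multiplicity of an eigenvalue of $A_n\bmod p$. This again uses the affine
dependence of a characteristic polynomial on one row, now on a cyclic subspace.

\subsection{Relation to earlier methods}

Replacing independent inputs one at a time is Lindeberg's method, which Tao and
Vu \cite{TV} used for local eigenvalue statistics of Hermitian matrices. The
closest precedent for Theorem~\ref{thm:compare} is due to Lvov \cite{Lvov}, who
swaps columns to prove universality of determinants and cokernels over finite
local rings. A related method for matrices with symmetry appears in
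\cite{ShenSym}. Lvov's entries are i.i.d.\ and must not be concentrated on a
translate of a proper subring. For $d\ge2$ this excludes $tI-A_n$ over
$\Z_p[t]/(p^k,g)$, whose entries lie in translates of $\Z/p^k\Z$. The relation
displayed above is what lets us treat this case. Ruling out sparse normal
vectors before applying Fourier analysis is familiar from \cite{KK,Maples}. For
earlier universality results on eigenvalues over finite fields, see
\cite{LMN,Eberhard}.

We also use the decoupling inequality of Costello, Tao and Vu \cite{CTV},
Odlyzko's subspace bound \cite{Odlyzko}, and the pole assignment principle of
linear control theory (see \cite{Wonham}). From \cite{Shen} we keep the passage
to a distinguished factor, the local constancy of $Z_U$ at squarefree
polynomials, and a reduction of the Haar ensemble to bounded dimension that goes
back to \cite{EJV}. All of these are proved below in the form we need.

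The parameter $\epsilon$ is fixed throughout, as in Theorem~\ref{thm:main}. We
do not recover the sparse thresholds of \cite{ShenSparse}, and we do not treat
the second application in \cite{Shen}, to polynomials with independent
coefficients.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} recalls the Haar limit and proves two facts about
polynomials. Section~\ref{sec:replace} proves Theorem~\ref{thm:compare}.
Section~\ref{sec:eigen} deduces Theorem~\ref{thm:main} from it and from a
multiplicity bound, which is proved in Section~\ref{sec:tight}.

\section{Preliminaries}\label{sec:prelim}

From now on $K_1,\ldots,K_m$ and $U$ are as in Theorem~\ref{thm:main}. We write
$R:=\Z/p^k\Z$ when $k\ge1$ is understood, a bar for reduction modulo $p$, and
$e_1,\ldots,e_n$ for the standard column vectors. Some residue class always has
probability at least $1/p$, so we may assume $\epsilon\le1-1/p$. Then $H_n$ is
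$\epsilon$-balanced too.

\subsection{The Haar limit}

The following result is used only to identify the limit at the end of
Section~\ref{sec:eigen}.

\begin{thm}[Shen--Van Peski {\cite[Theorem 6.2]{SVP}}]\label{thm:haar}
There is a function $\rho^{(\infty)}_{K_1,\ldots,K_m}\colon\Omega\to[0,\infty)$
such that, for all measurable $V\subseteq\Omega$,
\[
\lim_{n\to\infty}\E[Z_V(P_{H_n})]
=\int_V\rho^{(\infty)}_{K_1,\ldots,K_m}(x_1,\ldots,x_m)\,dx_1\cdots dx_m.
\]
\end{thm}

\subsection{The distinguished factor}

Choose a power $q$ of $p$ such that $\F_q$ contains the residue field of every
$K_i$, and set
\[
f(t):=t^q-t.
\]
By Hensel's lemma, a monic $P\in\Z_p[t]$ factors uniquely into monic polynomials
as $P=P^\flat P^\sharp$, where all roots of $\overline{P^\flat}$ lie in $\F_q$
and no root of $\overline{P^\sharp}$ does. We call $P^\flat$ the
\emph{distinguished factor}. Since $P^\sharp$ takes unit values on every
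$\OO_{K_i}$,
\begin{equation}\label{eq:flat}
Z_U(P)=Z_U(P^\flat)\le(\deg P^\flat)^m.
\end{equation}

\begin{lemma}\label{lem:factor}
Let $Q,Q'\in R[t]$ be monic, with all roots of $\overline{Q}$ in $\F_q$ and no
root of $\overline{Q'}$ in $\F_q$. If $D\ge\max(1,\deg Q)$, then $Q$ is the
unique monic generator of the ideal $(QQ',f^{kD})$ of $R[t]$.
\end{lemma}

\begin{proof}
Since $\overline Q$ divides $\overline f^{D}$, we have $f^D\in(p,Q)$, and hence
$f^{kD}\in(Q)$. The polynomial $Q'$ is invertible modulo $(p,f)$. This ideal is
nilpotent in $R[t]/(f^{kD})$, so $Q'$ is invertible modulo $f^{kD}$. Therefore
$(QQ',f^{kD})=(Q,f^{kD})=(Q)$. Finally, two monic polynomials that divide each
other are equal.
\end{proof}

\subsection{Stability of root counts}

Call a monic $Q\in\Z_p[t]$ \emph{$k$-stable} if $Z_U(\widetilde Q)=Z_U(Q)$ for
every monic $\widetilde Q\equiv Q\pmod{p^k}$. This property depends only on
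$Q\bmod p^k$, and it persists when $k$ increases. The next lemma corresponds to
\cite[Lemma 3.7]{Shen}.

\begin{lemma}\label{lem:stable}
Every squarefree monic $Q\in\Z_p[t]$ is $k$-stable for some $k$.
\end{lemma}

\begin{proof}
We may assume $r:=\deg Q\ge1$. Choose $\delta>0$ smaller than all distances
between distinct roots of $Q$. Since $U$ is open and closed in $\Omega$, we may
also require that $\mathbf 1_U$ be constant on the closed ball in $\Omega$ of
radius $\delta$, for the maximum norm, around each of the finitely many tuples
of roots of $Q$ lying in $\Omega$. Take $k$ with $p^{-k}\le\delta^r$, and let
$\widetilde Q\equiv Q\pmod{p^k}$ be monic.

For each root $a$ of $Q$ we have $\|\widetilde Q(a)\|\le\delta^r$, so
$\widetilde Q$ has a root $\tilde a$ with $\|a-\tilde a\|\le\delta$. The closed
balls of radius $\delta$ around the $r$ roots of $Q$ are disjoint, and
$\deg\widetilde Q=r$. Hence $\tilde a$ is unique, and $a\mapsto\tilde a$ is a
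bijection between the two sets of roots. It commutes with
$\Gal(\overline{\Q}_p/\Q_p)$, which acts by isometries. It therefore preserves
conjugacy and stabilizers, and in particular $\Q_p(\tilde a)=\Q_p(a)$. By the
choice of $\delta$, it matches the tuples counted by $Z_U(Q)$ with those counted
by $Z_U(\widetilde Q)$.
\end{proof}

\section{The row replacement method}\label{sec:replace}

In this section we prove Theorem~\ref{thm:compare}. All matrices and polynomials
are reduced modulo $p^k$.

If $\xi\in R$ is $\epsilon$-balanced and $\xi'$ is an independent copy, then
conditioning on $\xi'$ gives
\begin{equation}\label{eq:unit}
\PP(\xi-\xi'\in R^\times)\ge\epsilon.
\end{equation}
Put $\psi(a):=\exp(2\pi\sqrt{-1}\,a/p^k)$ for $a\in R$. For $a\ne0$,
\eqref{eq:unit} gives the standard bound
\begin{equation}\label{eq:gap}
|\E\,\psi(a\xi)|^2=\E\operatorname{Re}\psi\bigl(a(\xi-\xi')\bigr)
\le1-\epsilon\bigl(1-\cos(2\pi/p^k)\bigr)\le\theta^2,
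\end{equation}
for some $\theta\in(0,1)$ depending only on $p,k,\epsilon$.

\subsection{A cofactor identity}

\begin{lemma}\label{lem:cofactor}
Let $g\in R[t]$ be monic of degree $d\ge1$, let $\phi\colon R[t]\to R$ be an
$R$-linear map vanishing on the ideal $(g)$, and let $1\le j\le n$. To every
$M\in\Mat_n(R)$ one can assign $b\in R$ and $y\in R^n$, not depending on the
$j$th row of $M$, such that
\begin{equation}\label{eq:affine}
\phi(P_M)=b-\sum_{i=1}^nM_{ji}y_i
\end{equation}
and
\begin{equation}\label{eq:relation}
g(M)y=h(M)e_j\qquad\text{for some $h\in R[t]$ with $\deg h<d$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in R[t]^n$ be the $j$th column of the adjugate of $tI-M$. Its entries are
the cofactors of the $j$th row, so they do not depend on that row, and
\begin{equation}\label{eq:adjugate}
(tI-M)u=P_M\,e_j.
\end{equation}
Put $b:=\phi(tu_j)$ and $y:=\phi(u)$, where $\phi$ acts on each coordinate.
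Applying $\phi$ to the $j$th coordinate of \eqref{eq:adjugate} gives
\eqref{eq:affine}.

Next write $g(t)-g(x)=(t-x)\sum_{s=0}^{d-1}g_s(t)x^s$ with $g_s\in R[t]$.
Substitute $x=M$ and apply both sides to $u$. By \eqref{eq:adjugate},
\[
g(t)u-g(M)u=\sum_{s=0}^{d-1}g_s(t)P_M(t)\,M^se_j.
\]
Since $\phi$ kills $g(t)u$, we obtain $g(M)y=-\sum_{s<d}\phi(g_sP_M)M^se_j$.
\end{proof}

\subsection{Relations of bounded degree are rare}

\begin{lemma}\label{lem:rare}
Let $M\in\Mat_n(R)$ be $\epsilon$-balanced, let $d\ge1$, and let
$v_0,\ldots,v_d\in R^n$ be deterministic vectors with $v_d\ne0$. Then, with
$N:=\lfloor(n-1)/d\rfloor$,
\[
\PP\bigl(v_0+Mv_1+\cdots+M^dv_d=0\bigr)\le\exp\bigl(-(\epsilon/2)^dN\bigr).
\]
\end{lemma}

\begin{proof}
Put $F(M):=\sum_{s=0}^dM^sv_s$. We take a $d$-fold difference of $F$ along $N$
paths of length $d$ that share only their starting point. Choose an index $o$
with $(v_d)_o\ne0$. Choose $Nd$ distinct indices $i(a,s)\ne o$, for $1\le a\le N$
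and $1\le s\le d$, and put $i(a,0):=o$. For $1\le s\le d$, let $X_s$ agree with
$M$ at the $N$ positions $(i(a,s),i(a,s-1))$ and vanish elsewhere. Let $X_0$
hold the remaining entries. Then $M=X_0+X_1+\cdots+X_d$, and the summands are
independent.

If $X,X',Y$ are independent and $X'$ is a copy of $X$, then for any event
$\mathcal E(X,Y)$ the Cauchy--Schwarz inequality gives
\[
\PP\bigl(\mathcal E(X,Y)\bigr)^2\le\E\bigl[\PP(\mathcal E(X,Y)\mid Y)^2\bigr]
=\PP\bigl(\mathcal E(X,Y)\text{ and }\mathcal E(X',Y)\bigr).
\]
Apply this with $X=X_1,\ldots,X_d$ in turn, each time letting $Y$ consist of all
the other variables present. With $X_s^{(0)},X_s^{(1)}$ denoting independent
copies of $X_s$, we get the decoupling inequality
\begin{equation}\label{eq:decouple}
\PP\bigl(F(M)=0\bigr)^{2^d}\le
\PP\Bigl(F\bigl(X_0+X_1^{(\omega_1)}+\cdots+X_d^{(\omega_d)}\bigr)=0
\text{ for all }\omega\in\{0,1\}^d\Bigr).
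\end{equation}

Add these $2^d$ values of $F$ with signs $(-1)^{\omega_1+\cdots+\omega_d}$, and
expand the powers into words in $X_0,\ldots,X_d$. Every word that omits one of
$X_1,\ldots,X_d$ cancels. Since all words have length at most $d$, what remains
is
\[
\sum_{\sigma\in S_d}\Delta_{\sigma(d)}\cdots\Delta_{\sigma(1)}v_d,
\qquad\Delta_s:=X_s^{(0)}-X_s^{(1)}.
\]
By the choice of positions, $\Delta_{s'}\Delta_s=0$ unless $s'=s+1$. So the sum
equals $\Delta_d\cdots\Delta_1v_d$, whose coordinate with index $i(a,d)$ is
\[
(v_d)_o\prod_{s=1}^d(\Delta_s)_{i(a,s),\,i(a,s-1)}.
\]
These $N$ coordinates are independent. By \eqref{eq:unit}, each is a unit
multiple of $(v_d)_o\ne0$ with probability at least $\epsilon^d$. Hence the
right-hand side of \eqref{eq:decouple} is at most
$(1-\epsilon^d)^N\le\exp(-\epsilon^dN)$.
\end{proof}

\subsection{Replacing the rows}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
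The additive characters of $R[t]/(g)\cong R^d$ are the maps $\psi\circ\phi$,
with $\phi$ as in Lemma~\ref{lem:cofactor}. By Fourier inversion on this group
of order $p^{kd}$, it suffices to bound
$|\E\,\psi(\phi(P_{A_n}))-\E\,\psi(\phi(P_{H_n}))|$ by $Ce^{-cn}$ for each
$\phi$.

Take $A_n$ and $H_n$ independent. Let $M^{(j)}$ have its first $j$ rows from
$H_n$ and its other rows from $A_n$. Each $M^{(j)}$ is $\epsilon$-balanced, with
$M^{(0)}=A_n$ and $M^{(n)}=H_n$. Fix $1\le j\le n$. The matrices $M^{(j-1)}$ and
$M^{(j)}$ differ only in row $j$, so Lemma~\ref{lem:cofactor} assigns them the
same $b$ and $y$. Let $\wt(y)$ be the number of nonzero coordinates of $y$.

Condition on the common rows. By \eqref{eq:affine} and \eqref{eq:gap}, the
conditional expectations of $\psi(\phi(P_{M^{(j-1)}}))$ and
$\psi(\phi(P_{M^{(j)}}))$ agree if $y=0$, and both always have modulus at most
$\theta^{\wt(y)}$. So for any integer $0\le w\le n$,
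\begin{equation}\label{eq:swap}
\bigl|\E\,\psi(\phi(P_{M^{(j-1)}}))-\E\,\psi(\phi(P_{M^{(j)}}))\bigr|
\le2\theta^w+2\,\PP(0<\wt(y)\le w).
\end{equation}
If $0<\wt(y)\le w$, then by \eqref{eq:relation} we have
$g(M^{(j)})v=h(M^{(j)})e_j$ for some pair $(v,h)$ with $0<\wt(v)\le w$ and
$\deg h<d$. There are at most $\binom nwp^{kw}p^{kd}$ such pairs.
Lemma~\ref{lem:rare} applies to each fixed pair, with $v_d=v$, and gives
\[
\PP(0<\wt(y)\le w)\le\binom nwp^{kw}p^{kd}
\exp\bigl(-(\epsilon/2)^d(n/d-1)\bigr).
\]
Take $w=\lfloor\delta n\rfloor$, where $\delta\in(0,1)$ is so small that
$\delta\log(ep^k/\delta)\le(\epsilon/2)^d/(2d)$. Since
$\binom nwp^{kw}\le(ep^k/\delta)^{\delta n}$, both terms on the right of
\eqref{eq:swap} are exponentially small in $n$, with constants depending only on
$p,k,d,\epsilon$. Summing over $j$ completes the proof.
\end{proof}

\section{Convergence of eigenvalue statistics}\label{sec:eigen}

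In this section we prove Theorem~\ref{thm:main}. The degree of the distinguished
factor is controlled by the following proposition, which we prove in
Section~\ref{sec:tight}. Here $\ord_\lambda$ is the multiplicity of $\lambda$ as
a root.

\begin{prop}[Multiplicity bound]\label{prop:tail}
Let $A_n\in\Mat_n(\Z_p)$ be $\epsilon$-balanced. For every $\lambda\in\F_q$ and
every integer $s\ge1$,
\[
\PP\bigl(\ord_\lambda\overline{P_{A_n}}>s^2\bigr)
\le\tau_s:=(s+\epsilon^{-1})(1-\epsilon)^{s+1}.
\]
\end{prop}

We also need the distinguished factor of a Haar matrix to be stable, uniformly
in $n$. The reduction to bounded dimension in the next proof is the one used in
\cite[Theorem 4.1]{EJV} and \cite[Lemma 4.4]{Shen}.

\begin{lemma}\label{lem:haarstable}
For every $D\ge1$,
\[
\beta_{D,k}:=\sup_{n\ge1}\PP\bigl(\deg P_{H_n}^\flat\le D\text{ and }
P_{H_n}^\flat\text{ is not $k$-stable}\bigr)\longrightarrow0
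\qquad\text{as }k\to\infty.
\]
\end{lemma}

\begin{proof}
Let $H:=H_n\bmod p^k$. Fitting's lemma gives a unique decomposition
$R^n=X\oplus Y$ into $H$-invariant submodules with $f(H)$ nilpotent on $X$ and
invertible on $Y$. Both summands are free, since $R$ is local. We have
$P_H=P_{H|X}P_{H|Y}$, so $P_{H|X}=P_{H_n}^\flat\bmod p^k$ by the uniqueness in
Lemma~\ref{lem:factor}.

The matrices that give a prescribed pair $(X,Y)$ are exactly the direct sums
$T\oplus T'$ of endomorphisms of $X$ and $Y$ with $f(T)$ nilpotent and $f(T')$
invertible. Thus, given $(X,Y)$ with $X$ of rank $r\ge1$, the matrix of $H|X$ in
a fixed basis is uniform among the $T\in\Mat_r(R)$ with $f(T)$ nilpotent. These
include all $T\equiv0\pmod p$, so they make up a proportion at least $p^{-r^2}$
of $\Mat_r(R)$. The polynomial $1$ is always $k$-stable, and therefore
\[
\beta_{D,k}\le\sum_{r=1}^Dp^{r^2}\,\PP(P_{H_r}\text{ is not $k$-stable}).
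\]
The discriminant of $P_{H_r}$ is a polynomial in the entries of $H_r$, and it is
nonzero at a diagonal matrix with distinct diagonal entries. Hence $P_{H_r}$ is
almost surely squarefree. By Lemma~\ref{lem:stable}, each term of the sum tends
to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z_n:=Z_U(P_{A_n})$ and $Z_n':=Z_U(P_{H_n})$. Since
$\deg P^\flat=\sum_{\lambda\in\F_q}\ord_\lambda\overline P$,
Proposition~\ref{prop:tail} gives
\begin{equation}\label{eq:degree}
\PP(\deg P_{A_n}^\flat>qs^2)\le q\tau_s,\qquad
\PP(\deg P_{H_n}^\flat>qs^2)\le q\tau_s.
\end{equation}

Fix $s,k\ge1$ and put $D:=qs^2$. By Theorem~\ref{thm:compare} with $g=f^{kD}$, we
can couple $A_n$ and $H_n$ so that, with probability $1-o(1)$,
\[
P_{A_n}\equiv P_{H_n}\pmod{(p^k,f^{kD})}.
\]
Suppose this holds and both distinguished factors have degree at most $D$. Then
$P_{A_n}^\flat\equiv P_{H_n}^\flat\pmod{p^k}$ by Lemma~\ref{lem:factor}. If
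moreover $P_{H_n}^\flat$ is $k$-stable, then $Z_n=Z_n'$ by \eqref{eq:flat}.
Consequently
\[
\limsup_{n\to\infty}\dTV(Z_n,Z_n')\le2q\tau_s+\beta_{D,k}.
\]
Letting $k\to\infty$ and then $s\to\infty$, we obtain from
Lemma~\ref{lem:haarstable} that
\begin{equation}\label{eq:tv}
\dTV(Z_n,Z_n')\longrightarrow0.
\end{equation}

As $\tau_s$ decays exponentially, \eqref{eq:flat} and \eqref{eq:degree} bound the
second moments of $Z_n$ and $Z_n'$ uniformly in $n$. Under an optimal coupling of
$Z_n$ and $Z_n'$, the Cauchy--Schwarz inequality now gives
\[
|\E Z_n-\E Z_n'|^2\le\E\bigl[(Z_n-Z_n')^2\bigr]\,\dTV(Z_n,Z_n')\longrightarrow0.
\]
By Theorem~\ref{thm:haar}, $\E Z_n'$ converges to the required integral, and
hence so does $\E Z_n$.
\end{proof}

\begin{rmk}
Shen also notes that $Z_n$ converges in distribution, and this follows from
\eqref{eq:tv}. Indeed, the proof of Lemma~\ref{lem:haarstable} shows that the law
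of $P_{H_n}^\flat$, given that its degree is $r$, does not depend on $n$. The law
of the degree converges by the classical cycle index for uniform matrices over
$\F_p$; see \cite[Section 2]{Fulman}. So $Z_n'$ has a limit law, which $Z_n$
shares.
\end{rmk}

\section{Moment tightness via cyclic subspaces}\label{sec:tight}

It remains to prove Proposition~\ref{prop:tail}. Put
$B:=\overline{A_n}-\lambda I\in\Mat_n(\F_q)$, so that
$\ord_\lambda\overline{P_{A_n}}=\ord_0P_B$. The entries of $B$ are independent,
and none takes any one value with probability above $1-\epsilon$. In
\cite[Section 5]{Shen}, the number and the sizes of the Jordan blocks are bounded
separately by surjection moments. We make a similar division, but use the cyclic
subspaces
\[
W_i:=\Span\{e_i,Be_i,B^2e_i,\ldots\}\subseteq\F_q^n,
\]
which can be studied one row at a time.

The only probabilistic input is Odlyzko's bound. If $x$ is a row of $B$ and $L$
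is an affine subspace of codimension $c$ determined by the other rows, then,
conditionally on those rows,
\begin{equation}\label{eq:odlyzko}
\PP(x\in L)\le(1-\epsilon)^c.
\end{equation}
Indeed, on $L$ some $c$ of the coordinates are functions of the remaining ones,
and we may condition on the latter.

\begin{lemma}\label{lem:cyclic}
For all $1\le i\le n$ and $s\ge0$, we have
$\PP(\ord_0P_{B|W_i}>s)\le(1-\epsilon)^{s+1}$.
\end{lemma}

\begin{proof}
Condition on all rows but the $i$th, and write $B=B_0+e_ix$, where the row vector
$x$ is the $i$th row of $B$. A subspace containing $e_i$ is $B$-invariant if and
only if it is $B_0$-invariant. Hence $W_i=\Span\{B_0^ae_i:a\ge0\}$ does not
depend on $x$. Let $\ell:=\dim W_i$. We may assume $\ell>s$, since otherwise the
event is empty.

The formula for the determinant of a rank one perturbation, applied on $W_i$,
gives the identity of Laurent series in $t^{-1}$
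\[
P_{B|W_i}(t)=P_{B_0|W_i}(t)\Bigl(1-\sum_{a\ge0}(xB_0^ae_i)\,t^{-a-1}\Bigr).
\]
So $x\mapsto P_{B|W_i}-P_{B_0|W_i}$ is a linear map from $\F_q^n$ to the
polynomials of degree less than $\ell$, and its kernel is the annihilator of
$W_i$. It has rank $\ell$, and is therefore onto. The condition
$t^{s+1}\mid P_{B|W_i}$ thus confines $x$ to an affine subspace of codimension
$s+1$, and \eqref{eq:odlyzko} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
We may assume $s<n$. Expose the last $n-s$ rows of $B$ one at a time. By
\eqref{eq:odlyzko}, they are linearly dependent with probability at most
\[
\sum_{a=0}^{n-s-1}(1-\epsilon)^{n-a}\le\epsilon^{-1}(1-\epsilon)^{s+1}.
\]
Suppose they are linearly independent. Then
$\F_q^n=B\F_q^n+\Span\{e_1,\ldots,e_s\}$. Put $W:=W_1+\cdots+W_s$. The map
induced by $B$ on $\F_q^n/W$ is onto, hence invertible. Also $W$ is a quotient of
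$W_1\oplus\cdots\oplus W_s$, compatibly with the action of $B$. Therefore
\[
\ord_0P_B=\ord_0P_{B|W}\le\sum_{i=1}^s\ord_0P_{B|W_i}.
\]
By Lemma~\ref{lem:cyclic}, the unconditional probability that the last sum
exceeds $s^2$ is at most $s(1-\epsilon)^{s+1}$. Adding the two bounds proves the
proposition.
\end{proof}

\end{document}
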